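\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincoro}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{example*}{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\CF}{\mathsf{CF}_k}
\newcommand{\dto}{\stackrel{\mathrm d}{\longrightarrow}}

\title{Cycle factors and the roots of a random polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How long must $k$-cycles be before a random cubic graph on $n$ vertices can be
tiled by them? Kahn, Lubetzky and Wormald showed that the transition occurs at
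$k=2\log_{4/3}(2n/e)$, within a window of width $\log^2 n/n$, and found the
limit law of the number of tilings. Their argument rests on a long second moment
analysis involving renewal processes without replacement.

We give a short proof of the full theorem. The second moment is written exactly
in terms of the $k$-th power sum of the roots of a polynomial with rescaled
Gaussian coefficients. An elementary inequality for the two largest roots then
reduces the estimate, for all $k$ above the threshold at once, to the single sum
that arises for Hamilton cycles.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{$k$-cycle factor} of a graph is a spanning subgraph in which every
component is a cycle of length $k$. A cubic graph has at most exponentially many
$2$-factors, so prescribing all the cycle lengths is a serious constraint when
these lengths are small. This paper concerns the following question.
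\begin{quote}
\emph{(Cycle factors.)} How large must a divisor $k$ of $n$ be for a uniformly
random cubic graph on $n$ vertices to have a $k$-cycle factor with high
probability (w.h.p.), that is, with probability tending to $1$?
\end{quote}
Robinson and Wormald~\cite{RW} proved that $k=n$ suffices, and
Janson~\cite{Janson} obtained the limit law of the number of Hamilton cycles.
Robalewska~\cite{Rob} treated $2$-factors with no constraint on the lengths.
The question itself was answered by Kahn, Lubetzky and Wormald~\cite{KLW}, and
our purpose is to give a much shorter proof of their theorem.

\begin{maintheorem}[\cite{KLW}]\label{thm-main}
Let $\CF$ count the $k$-cycle factors of a uniformly random $3$-regular graph on
$n$ vertices, where $n$ is even and $k=k(n)$, and put
\[
K_0(n)=\frac{\log_2(2n/e)}{1-\frac12\log_2 3}=2\log_{4/3}(2n/e)\,.
\]
\begin{enumerate}[(a)]
\item If $k\le K_0(n)-\frac{\log^2 n}{n}$, then $\CF=0$ w.h.p.
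\item If $k\ge K_0(n)$ and $k\mid n$, then $\CF>0$ w.h.p., and
\[
\frac{\CF}{\E[\CF]}\dto W=\prod_{i\ge3}(1+\delta_i)^{Z_i}e^{-\lambda_i\delta_i}\,,
\qquad \lambda_i=\frac{2^{i-1}}{i}\,,\quad \delta_i=\frac{(-1)^i-1}{2^i}\,,
\]
where the $Z_i$ are independent Poisson variables with means $\lambda_i$.
\end{enumerate}
\end{maintheorem}

As in~\cite{KLW}, the limit law carries with it a statement about contiguity.
Recall that two sequences of probability measures are \emph{contiguous} if the
same sequences of events hold w.h.p.\ under both.

\begin{maincoro}[\cite{KLW}]\label{cor-contig}
For $k\ge3$ dividing $n$, let $\cG(n,k,3)$ be the law of the union of a uniform
$k$-cycle factor and an independent uniform perfect matching, given that they
share no edge. Then $\cG(n,k,3)$ is contiguous to the random cubic graph in case
\textup{(b)} of Theorem~\ref{thm-main}, and is not in case \textup{(a)}.
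\end{maincoro}

Part~(a) is a first moment calculation. Part~(b) follows by small subgraph
conditioning once we know that the number $Y$ of $k$-cycle factors in the
configuration model satisfies $\E Y^2\le(3+o(1))(\E Y)^2$, and this bound is
where the difficulty lies. Two factors intersect in a family of cycles and
paths, and one has to count the ways of joining the paths into cycles of length
exactly $k$. In~\cite{KLW} this is done for one family at a time, by building the
cycles one after another. That requires sharp estimates for renewals without
replacement, and control of the path lengths left over at every stage.

We sum over all families first. Let $\zeta_1,\dots,\zeta_k$ be the roots of
$z^k-x_2z^{k-2}-\dots-x_k$. The power sum $\Phi_k=\sum_i\zeta_i^k$ is the
generating polynomial for the ways to cut a $k$-cycle into paths, with $x_\ell$
marking a path on $\ell$ vertices. The cycle-free intersections turn out to
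contribute a multiple of $\E|\Phi_k|^{2n/k}$ to the second moment, for a suitable
random choice of the $x_\ell$. If one root dominates the rest, then
\[
\Phi_k^{\,n/k}\approx\zeta_1^{\,n}\approx\Phi_n\,,
\]
and $\Phi_n$ is the corresponding polynomial for a Hamilton cycle. We are thus
led to a second question.
\begin{quote}
\emph{(Competing roots.)} How large must the coefficients of a polynomial be if
its roots sum to zero and two of them are large?
\end{quote}
The following answer is all that we need.

\begin{maintheorem}\label{thm-roots}
Let $k\ge2$ and $x_2,\dots,x_k\in\C$, and write
$1-\sum_{\ell=2}^k x_\ell z^\ell=\prod_{i=1}^k(1-\zeta_i z)$ with
$|\zeta_1|\ge\dots\ge|\zeta_k|$. Then the numbers $u_i=\max\{1,|\zeta_i|^2\}$
satisfy
\[
u_1^2-u_1u_2+u_2^2\le 1+\sum_{\ell=2}^k|x_\ell|^2\,.
\]
\end{maintheorem}

The left-hand side is at least $\frac34u_1^2$, which accounts for the constant
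$\frac43$ in $K_0(n)$. It exceeds $\frac34u_1^2$ by a constant factor when $u_2$
is close to $u_1$, and for this reason competing roots make an exponentially
small contribution.

\begin{example*}
For the infinite sequence $x_\ell=2^{1-\ell/2}$, the series
$1-\sum_{\ell\ge2}x_\ell z^\ell$ has the single zero $1/\sqrt2$ in the unit disc.
This corresponds to $u_1=2$ and $u_2=1$, and both sides of the inequality equal
$3$. The squares $x_\ell^2$ are proportional to the geometric law $2^{1-\ell}$ of
typical path lengths found in~\cite{KLW}. Our proof does not need to identify
this law.
\end{example*}

\subsection{Relation to earlier work}
We retain the outer framework of~\cite{KLW}, which goes back to~\cite{RW}: the
first moment, the classification of pairs of factors by their intersection, and
the short cycle computation. The crude count by ordered and oriented paths in
Lemma~\ref{lem-near} also appears in~\cite{KLW}. The sum in Lemma~\ref{lem-ham}
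is the one familiar from the variance of the number of Hamilton
cycles~\cite{RW,FJMRW}. Adler and Haber~\cite{AH} recently gave an exact second
moment formula for $2$-factors weighted by their number of cycles; there the
lengths are unconstrained, so the joining problem above does not arise.

The analytic tools are classical. The Gaussian inner product on polynomials is
that of the Bargmann--Fock space~\cite{Bargmann}. Theorem~\ref{thm-roots} is
proved by reflecting roots in the unit circle, as in the usual proof of Landau's
inequality~\cite{Landau,Mignotte}, and keeping one more coefficient. See
\cite{BMV} for Gon\c{c}alves' inequality and other refinements of this kind.

What is new here is the use of these tools for the second moment. They replace
the renewal theory, the analysis of normal and abnormal intersection patterns,
and the case analysis over numbers of paths and cycles in \cite[\S\S2--5]{KLW}.
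No result of~\cite{KLW} is used. Apart from textbook facts, we quote only the
Poisson limit for short cycles and the general small subgraph conditioning
theorem, both stated in \S\ref{sec-ssc}. We do not reprove the renewal estimates
of~\cite{KLW} or its application to combs.

\subsection{Notation and outline}
Throughout, $n$ is even, $k\ge3$ divides $n$, and $N=n/k$. The condition
$k\ge K_0(n)$ will be used in the equivalent form
\begin{equation}\label{eq-k}
2n\le e\,(4/3)^{k/2}\,,
\end{equation}
which in particular forces $k\to\infty$. For $0\le m\le n/2$ let
\[
w_m=\frac{1}{(n-1)(n-3)\cdots(n-2m+1)}
\]
be the probability that a uniform perfect matching on $n$ vertices contains $m$
given disjoint edges. For a vector $a=(a_2,\dots,a_k)$ of nonnegative integers we
write $|a|=\sum a_\ell$, $a!=\prod a_\ell!$ and $x^a=\prod x_\ell^{a_\ell}$. A
disjoint union of paths has \emph{type} $a$ if it consists of $a_\ell$ paths on
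$\ell$ vertices for each $2\le\ell\le k$.

In \S\ref{sec-power} we prove Theorem~\ref{thm-roots} and deduce an estimate for
random power sums. The first moment and the exact formula for the second are
derived in \S\ref{sec-exact}, and \S\ref{sec-second} combines these into the
second moment bound. The proofs of Theorem~\ref{thm-main} and
Corollary~\ref{cor-contig} are completed in \S\ref{sec-ssc}.

\section{Power sums with fixed and random coefficients}\label{sec-power}

For $x=(x_2,\dots,x_k)\in\C^{k-1}$ let $f(z)=\sum_{\ell=2}^kx_\ell z^\ell$, define
$\zeta_1,\dots,\zeta_k$ as in Theorem~\ref{thm-roots}, and put
$\Phi_t(x)=\sum_i\zeta_i^t$ for $t\ge1$. Expanding $-\log(1-f)$ in two ways gives
\begin{equation}\label{eq-newton}
\Phi_t(x)=t\,[z^t]\log\frac1{1-f(z)}
=\sum_{m\ge1}\frac tm\sum_{\substack{\ell_1+\dots+\ell_m=t\\ 2\le\ell_1,\dots,\ell_m\le k}}
x_{\ell_1}\cdots x_{\ell_m}\,.
\end{equation}
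In particular, $\Phi_t$ is a polynomial in $x$ of degree at most $t/2$.

Let $g_2,\dots,g_k$ be independent standard complex Gaussians, normalized by
$\E|g_\ell|^2=1$, and let $\gamma$ be an independent gamma variable with shape
$(n+1)/2$ and scale $1$. Our random coefficients are
\[
\xi=(g_2,\dots,g_k)/\sqrt\gamma\,.
\]
The goal of this section is the following estimate.

\begin{theorem}\label{thm-integral}
If $k\ge K_0(n)$, then
\[
\sum_{N/8<j\le N}\binom Nj(2n)^{N-j}\,\E|\Phi_k(\xi)|^{2j}
\le(3+o(1))\sqrt{2\pi n}\,(4/3)^{n/2}\,.
\]
\end{theorem}

\subsection{The two largest roots}

\begin{proof}[Proof of Theorem~\ref{thm-roots}]
For $i=1,2$ put $\rho_i=\sqrt{u_i}$ and $\zeta_i'=\zeta_i/u_i$. Thus
$\zeta_i'=1/\overline{\zeta_i}$ if $|\zeta_i|>1$, and $\zeta_i'=\zeta_i$
otherwise. In both cases $|\zeta_i-\zeta_i'|=\rho_i-1/\rho_i$, and
$|1-\zeta_iz|=\rho_i|1-\zeta_i'z|$ whenever $|z|=1$. Hence the polynomial
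\[
q(z)=\rho_1\rho_2(1-\zeta_1'z)(1-\zeta_2'z)\prod_{i\ge3}(1-\zeta_iz)
\]
has the same modulus as $1-f$ on the unit circle. Since $f$ has no linear term,
$\sum_i\zeta_i=0$, so $q'(0)=\rho_1\rho_2(\zeta_1-\zeta_1'+\zeta_2-\zeta_2')$. By
the triangle inequality and $\rho_1\ge\rho_2\ge1$,
\[
|q'(0)|\ge\rho_1\rho_2\Big(\rho_1-\frac1{\rho_1}-\rho_2+\frac1{\rho_2}\Big)
=(\rho_1-\rho_2)(\rho_1\rho_2+1)\ge(\rho_1-\rho_2)(\rho_1+\rho_2)=u_1-u_2\,.
\]
Parseval's identity, applied to $1-f$ and to $q$, now gives
\[
1+\sum_\ell|x_\ell|^2\ge|q(0)|^2+|q'(0)|^2\ge u_1u_2+(u_1-u_2)^2\,.\qedhere
\]
\end{proof}

To obtain bounds that do not depend on the number of coefficients, we use this
inequality on a slightly smaller circle. Fix $r=0.999$ and let
\[
Q(x)=1+\sum_{\ell=2}^kr^{2\ell}|x_\ell|^2\,.
\]

\begin{corollary}\label{cor-dichotomy}
Every $x\in\C^{k-1}$ satisfies at least one of
\[
\textup{(i)}\quad\max\{1,|\zeta_2|^2\}\le\tfrac23|\zeta_1|^2\,,
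\qquad\qquad
\textup{(ii)}\quad|\zeta_1|^4\le\tfrac{13}{10}\,Q(x)\,.
\]
\end{corollary}

\begin{proof}
Theorem~\ref{thm-roots} applied to $1-f(rz)$ gives $u_1^2-u_1u_2+u_2^2\le Q(x)$,
where now $u_i=\max\{1,r^2|\zeta_i|^2\}$. If $u_2\le\frac23u_1$, then $u_1>1$, so
$u_1=r^2|\zeta_1|^2$ and
$\max\{1,|\zeta_2|^2\}\le u_2/r^2\le\frac23|\zeta_1|^2$. Otherwise
$\beta=u_2/u_1>\frac23$, so $1-\beta+\beta^2\ge\frac79$ and
$r^4|\zeta_1|^4\le u_1^2\le\frac97Q(x)$. Since $9/(7r^4)<\frac{13}{10}$, this
gives (ii).
\end{proof}

\subsection{Two moments of the random coefficients}
We have $\E[g_\ell^s\,\overline{g_\ell}^{\,t}]=s!$ if $s=t$ and $0$ otherwise.
Also $\E\gamma^{-m}=\prod_{i=1}^m\frac{2}{n+1-2i}=2^mw_m$ for $m\le n/2$.
Therefore every polynomial $\sum_ab_ax^a$ of degree at most $n/2$ satisfies
\begin{equation}\label{eq-norm}
\E\Big|\sum_ab_a\xi^a\Big|^2=\sum_a2^{|a|}w_{|a|}\,a!\,|b_a|^2\,.
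\end{equation}
The next two lemmas evaluate the quantities that correspond to the two cases of
Corollary~\ref{cor-dichotomy}. In both proofs we write $\nu=n/2$.

\begin{lemma}\label{lem-ham}
Uniformly in $k$, we have $\E|\Phi_n(\xi)|^2\le(3+o(1))\sqrt{2\pi n}\,(4/3)^{n/2}$.
\end{lemma}

\begin{proof}
By~\eqref{eq-newton}, the coefficient of $x^a$ in $\Phi_n$ is
$\frac nm\frac{m!}{a!}$ if $\sum\ell a_\ell=n$ and $|a|=m$. For given $m$, the sum
of $m!/a!$ over these $a$ is at most $\binom{n-m-1}{m-1}$, the number of
compositions of $n$ into $m$ parts of size at least $2$. So~\eqref{eq-norm} gives
\[
\E|\Phi_n(\xi)|^2\le\sum_{m=1}^{\nu}2^mw_m\frac{n^2}{m^2}\,m!\binom{n-m-1}{m-1}
=\frac{2^\nu\nu!}{(n-1)!!}\sum_{i=0}^{\nu-1}\frac{n^2}{\nu^2-i^2}\binom{\nu+i}{i}4^{-i}\,,
\]
where we substituted $m=\nu-i$ and $w_m=\frac{(2i)!}{2^i\,i!\,(n-1)!!}$. The
factor in front of the last sum is asymptotic to $\sqrt{\pi n/2}$.

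Now $(3/4)^{\nu+1}\binom{\nu+i}{i}4^{-i}=\P(I=i)$, where $I$ is a sum of $\nu+1$
independent geometric variables on $\{0,1,\dots\}$ with mean $\frac13$. For each
fixed $\epsilon>0$, Chernoff's bound shows that
$\P(|I/\nu-\frac13|>\epsilon)$ is exponentially small in $n$. The weight
$n^2/(\nu^2-i^2)$ is at most $2n$ for $i<\nu$, and tends to $\frac92$ when
$i/\nu\to\frac13$. Hence the last sum is asymptotic to
$\frac92(4/3)^{\nu+1}=6\,(4/3)^{\nu}$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem-Q}
Uniformly in $k$, we have $\E\,Q(\xi)^{n/2}=O(n)$.
\end{lemma}

\begin{proof}
By the multinomial theorem and $\E|\xi^a|^2=2^{|a|}w_{|a|}a!$,
\[
\E\,Q(\xi)^{\nu}=\sum_{m=0}^{\nu}\frac{n(n-2)\cdots(n-2m+2)}{(n-1)(n-3)\cdots(n-2m+1)}
\sum_{|a|=m}\prod_\ell r^{2\ell a_\ell}
\le n\prod_{\ell\ge2}\frac1{1-r^{2\ell}}\,,
\]
and the infinite product converges.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-integral}}
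We bound
\[
\Sigma(x)=\sum_{N/8<j\le N}\binom Nj(2n)^{N-j}|\Phi_k(x)|^{2j}
\]
pointwise, according to the two cases of Corollary~\ref{cor-dichotomy}.

Suppose that (i) holds, and let $\theta=(2/3)^{k/2}$. By~\eqref{eq-k},
$n\theta\le\frac e2(8/9)^{k/2}\to0$. Since $1\le\theta|\zeta_1|^k$ and
$|\zeta_i|^k\le\theta|\zeta_1|^k$ for all $i\ge2$, the binomial theorem gives
\[
\Sigma(x)\le\big(2n+|\Phi_k(x)|^2\big)^N
\le|\zeta_1|^{2n}\big(2n\theta^2+(1+k\theta)^2\big)^N
\le|\zeta_1|^{2n}e^{2(n\theta)^2+2n\theta}\,.
\]
On the other hand,
$|\Phi_n(x)|\ge(1-k\theta^N)|\zeta_1|^n\ge(1-n\theta)|\zeta_1|^n$. Hence
\begin{equation}\label{eq-case1}
\Sigma(x)\le(1+o(1))\,|\Phi_n(x)|^2\,,
\end{equation}
where the $o(1)$ does not depend on $x$.

Suppose instead that (ii) holds. Then
$|\Phi_k(x)|^2\le k^2|\zeta_1|^{2k}\le k^2\big(\frac{13}{10}Q(x)\big)^{k/2}$.
Using~\eqref{eq-k}, $Q\ge1$ and $\frac{13}{10}=\frac43\cdot\frac{39}{40}$, we get
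\[
(2n)^{N-j}|\Phi_k(x)|^{2j}\le(ek^2)^N(4/3)^{n/2}(39/40)^{kj/2}\,Q(x)^{n/2}\,.
\]
Every term of $\Sigma$ has $kj>n/8$, so
\begin{equation}\label{eq-case2}
\Sigma(x)\le(2ek^2)^{n/k}(39/40)^{n/16}\,(4/3)^{n/2}\,Q(x)^{n/2}\,.
\end{equation}

Thus, for every $x$, $\Sigma(x)$ is at most the sum of the right-hand sides
of~\eqref{eq-case1} and~\eqref{eq-case2}. Put $x=\xi$ and take expectations.
Lemma~\ref{lem-ham} bounds the first summand by
$(3+o(1))\sqrt{2\pi n}\,(4/3)^{n/2}$. As $k\to\infty$ we have
$(2ek^2)^{n/k}=e^{o(n)}$, so by Lemma~\ref{lem-Q} the second is
$o((4/3)^{n/2})$. \qed

\section{Second moment of cycle factors: an exact formula}\label{sec-exact}

We work in the configuration model~\cite{Bollobas,Wormald}. Each of $n$ vertices
owns three points, and $\cP$ is a uniform perfect matching of the $3n$ points,
which we view as a cubic multigraph. Conditioned on being simple, it is a uniform
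cubic graph, and it is simple with probability tending to $e^{-2}$. Let $Y$ be the
number of subsets of $\cP$ that form a $k$-cycle factor.

\subsection{The first moment}
The complete graph $K_n$ has $n!/((2k)^NN!)$ $k$-cycle factors. Each can be
realized by $6^n$ sets of pairs of points, and each such set lies in $\cP$ with
probability $(n-1)!!/(3n-1)!!$. So, by Stirling's formula,
\begin{equation}\label{eq-EY}
\E Y=\frac{c_n}{(2k)^NN!}\,,\qquad\text{where}\quad
c_n=\frac{6^n\,n!\,(n-1)!!}{(3n-1)!!}\sim\sqrt{2\pi n}\,(4/3)^{n/2}\,.
\end{equation}
Since $N!\asymp\sqrt N(N/e)^N$ for all $N\ge1$, and $2n/e=(4/3)^{K_0(n)/2}$,
\begin{equation}\label{eq-EY2}
\E Y\asymp\sqrt k\,(4/3)^{(k-K_0(n))N/2}
\end{equation}
uniformly in $k$. In particular, $\E Y\to\infty$ if $k\ge K_0(n)$.

\begin{proof}[Proof of Theorem~\ref{thm-main}(a)]
There is nothing to prove unless $k\ge3$ and $k\mid n$. In that case
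$(K_0(n)-k)N\ge(\log^2n)/k\ge(\log^2n)/K_0(n)$, which has order $\log n$. As
$k=O(\log n)$, \eqref{eq-EY2} gives $\E Y\to0$. So $Y=0$ w.h.p., and this remains
true when $\cP$ is conditioned to be simple.
\end{proof}

\subsection{Intersection patterns as a Gaussian norm}
Let $\P^*$ be the measure with density $Y/\E Y$ with respect to $\P$, so that
$\E Y^2/\E Y=\E^*Y$. Relabeling vertices and points acts transitively on the
possible factors. Therefore, under $\P^*$, the multigraph is distributed up to
isomorphism as $F\cup M$, where $F$ is a fixed $k$-cycle factor and $M$ is a
uniform perfect matching on the $n$ vertices. An edge of $M$ parallel to an edge
of $F$ counts as a different edge.

Every $2$-factor of $F\cup M$ is uniquely of the form $(F\setminus A)\cup B$ with
$A\subset F$ and $B\subset M$. Comparing degrees shows that $A$ is a matching and
that $B$ is a perfect matching of the vertices covered by $A$. A given such $B$
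lies in $M$ with probability $w_{|A|}$. Let $T_j$ be the contribution to $\E^*Y$
of those $A$ that meet exactly $j$ cycles of $F$. Then
\begin{equation}\label{eq-T}
\frac{\E Y^2}{\E Y}=\sum_{j=0}^NT_j\,,\qquad
T_j=\binom Nj\sum_Aw_{|A|}\,J(F_j\setminus A)\,.
\end{equation}
Here $F_j$ is a fixed union of $j$ cycles of $F$, and $A$ runs over the matchings
in $F_j$ that meet all $j$ cycles, so that $F_j\setminus A$ consists of $|A|$
paths with at least two vertices each. For such a family of paths $S$, we write
$J(S)$ for the number of $k$-cycle factors of the complete graph on the vertices
of $S$ that contain $S$. Note that $T_0=1$.

\begin{theorem}\label{thm-exact}
For $0\le j\le N$,
\[
T_j=\binom Nj\frac{\E|\Phi_k(\xi)|^{2j}}{(2k)^j\,j!}\,.
\]
\end{theorem}

\begin{proof}
A matching of the $t$-cycle with $m\ge1$ edges, one of which is marked, is
determined by the position of the marked edge and the sizes
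$\ell_1,\dots,\ell_m\ge2$ of the remaining paths, read clockwise from that edge.
So~\eqref{eq-newton} says that, for $t\le k$,
\begin{equation}\label{eq-matchings}
\Phi_t(x)=\sum_{A}x^{\operatorname{type}(C_t\setminus A)}\,,
\end{equation}
summed over the nonempty matchings $A$ of the $t$-cycle $C_t$. Consequently the
coefficient $b_a$ of $x^a$ in $\Phi_k^{\,j}$ is the number of terms $A$
in~\eqref{eq-T} for which $F_j\setminus A$ has type $a$.

The value $J(S)$ depends only on the type $a$ of $S$; call it $J_a$. On $kj$
labeled vertices, count in two ways the pairs consisting of a $k$-cycle factor
and a spanning family of paths of type $a$ inside it. This gives
\[
\frac{(kj)!}{(2k)^j\,j!}\,b_a=\frac{(kj)!}{2^{|a|}\,a!}\,J_a\,.
\]
Hence
\[
T_j=\binom Nj\sum_aw_{|a|}\,b_aJ_a
=\binom Nj\frac1{(2k)^j\,j!}\sum_a2^{|a|}w_{|a|}\,a!\,b_a^2\,.
\]
Since $\Phi_k^{\,j}$ has degree at most $kj/2\le n/2$, the last sum equals
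$\E|\Phi_k(\xi)|^{2j}$ by~\eqref{eq-norm}.
\end{proof}

\section{Second moment of cycle factors via Theorem~\ref{thm-integral}}\label{sec-second}

\begin{theorem}\label{thm-second}
If $k\ge K_0(n)$, then $\E Y^2\le(3+o(1))(\E Y)^2$.
\end{theorem}

Theorem~\ref{thm-integral} will account for the terms of~\eqref{eq-T} with
$j>N/8$. The other terms count factors that share most of their cycles with $F$,
and for these a crude bound is enough.

\begin{lemma}\label{lem-near}
If $0\le j\le N/8$, then $T_j\le2\cdot8^j/j!$.
\end{lemma}

\begin{proof}
Let $j\ge1$, and let $S=F_j\setminus A$ consist of $m$ paths. Take a factor
counted by $J(S)$ and an ordering of its $j$ cycles. Traversing the cycles in
turn, each from the beginning of one of its paths, orders and orients the $m$
paths. We recover the factor and the ordering of its cycles by cutting this
sequence after every $k$ vertices. Thus $J(S)\le2^mm!/j!$.

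A matching $A$ of size $m$ contains an edge from each of the $j$ cycles and $m-j$
further edges, so there are at most $k^j(kj)^{m-j}/(m-j)!$ choices for it. Also
$2m\le kj\le n/8$, so $w_m\le(2/n)^m$. Using $\binom Njk^j\le n^j/j!$
in~\eqref{eq-T}, we obtain
\[
T_j\le\frac{n^j}{j!}\sum_{m\ge j}\frac{(n/8)^{m-j}}{(m-j)!}\Big(\frac4n\Big)^m\frac{m!}{j!}
=\frac{4^j}{j!}\sum_{m\ge j}\binom mj2^{-(m-j)}=\frac{2\cdot8^j}{j!}\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-second}]
By Theorem~\ref{thm-exact}, \eqref{eq-EY} and $N!/j!\le N^{N-j}$,
\[
\frac{T_j}{\E Y}=\frac1{c_n}\binom Nj(2k)^{N-j}\frac{N!}{j!}\,\E|\Phi_k(\xi)|^{2j}
\le\frac1{c_n}\binom Nj(2n)^{N-j}\,\E|\Phi_k(\xi)|^{2j}\,.
\]
By Theorem~\ref{thm-integral} and the asymptotics of $c_n$, these quantities sum
to at most $3+o(1)$ over $j>N/8$. By Lemma~\ref{lem-near}, their sum over
$j\le N/8$ is at most $2e^8/\E Y$, which tends to $0$ by~\eqref{eq-EY2}. The
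theorem follows from~\eqref{eq-T}.
\end{proof}

\section{Short cycles, the limit law and contiguity}\label{sec-ssc}

From now on $k\ge K_0(n)$. Define $\lambda_i$, $\delta_i$ and $Z_i$ as in
Theorem~\ref{thm-main}, but for all $i\ge1$, and let $X_i$ be the number of
$i$-cycles of $\cP$; loops and pairs of parallel edges are cycles of length $1$
and $2$. It is classical~\cite{Bollobas} (see also \cite[\S9.2]{JLR}) that
\begin{equation}\label{eq-poisson}
(X_1,\dots,X_s)\dto(Z_1,\dots,Z_s)\qquad\text{for every fixed }s\,.
\end{equation}
We use the small subgraph conditioning method of Robinson and Wormald in the
following form, which holds for arbitrary constants $\lambda_i>0$ and
$\delta_i\ge-1$.

\begin{theorem}[{\cite[Theorem~1]{Janson}; see also \cite[\S9.3]{JLR}}]\label{thm-ssc}
For each $n$, let $Y\ge0$ have positive finite mean, and let $X_1,X_2,\dots$ be
nonnegative integer variables on the same space. Suppose that
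\eqref{eq-poisson} holds with independent $Z_i\sim\mathrm{Poisson}(\lambda_i)$,
and that
\begin{enumerate}[(i)]
\item under the measure $\P^*$ with density $Y/\E Y$, the $X_i$ converge jointly
in distribution to independent Poisson variables with means
$\lambda_i(1+\delta_i)$;
\item $\limsup\E Y^2/(\E Y)^2\le\exp\big(\sum_i\lambda_i\delta_i^2\big)<\infty$.
\end{enumerate}
Then
$Y/\E Y\dto W'=\prod_{i\ge1}(1+\delta_i)^{Z_i}e^{-\lambda_i\delta_i}$, jointly
with~\eqref{eq-poisson}. Moreover $\E W'=1$, and almost surely $W'>0$ unless
$Z_i>0$ for some $i$ with $\delta_i=-1$.
\end{theorem}

In~\cite{Janson}, condition~(i) is phrased as the convergence of
$\E[Y\mid X_1,\dots,X_s]/\E Y$, which is equivalent given~\eqref{eq-poisson}.
Condition~(ii) is phrased there as a limit; the matching lower bound is automatic,
by $\E Y^2\ge\E\big[\E[Y\mid X_1,\dots,X_s]^2\big]$ and Fatou's lemma.

\begin{lemma}\label{lem-planted}
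Condition \textup{(i)} holds for the number $Y$ of $k$-cycle factors in $\cP$.
\end{lemma}

\begin{proof}
As in \S\ref{sec-exact}, we may count cycles in $F\cup M$. Fix $i$ and take $n$ so
large that $k>i$. There are no loops, in agreement with $\delta_1=-1$, so let
$i\ge2$. Each $i$-cycle of $F\cup M$ is the image of $2i$ embeddings of $C_i$. In
any embedding, the edges sent to $M$ form a matching $A$ of $C_i$, which is
nonempty as $F$ has girth $k$. Given $A$, the $|A|$ paths of $C_i\setminus A$ can
be mapped to disjoint paths of $F$ in $(1+o(1))(2n)^{|A|}$ ways. The required edges
then lie in $M$ with probability $w_{|A|}\sim n^{-|A|}$. So,
by~\eqref{eq-matchings} and~\eqref{eq-newton},
\[
\E^*X_i\to\frac{\Phi_i(2,\dots,2)}{2i}
=\frac12[z^i]\log\frac{1-z}{(1-2z)(1+z)}
=\frac{2^i+(-1)^i-1}{2i}=\lambda_i(1+\delta_i)\,,
\]
where we used $1-\sum_{\ell\ge2}2z^\ell=(1-2z)(1+z)/(1-z)$.

A joint factorial moment of the $X_i$ counts tuples of distinct cycles of given
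lengths. By the same count, the vertex-disjoint tuples contribute in the limit
the corresponding product of the numbers $\lambda_i(1+\delta_i)$. For any other
tuple, the union of the cycles is one of boundedly many multigraphs with more
edges than vertices. Say it has $v$ vertices, $b$ edges in $F$ and $m$ edges in
$M$, so that $b+m>v$. For large $n$ the edges in $F$ form a forest on the $v$
vertices, with $v-b$ components. The expected number of copies is therefore
$O(n^{v-b}w_m)=O(1/n)$. The lemma follows by the method of moments.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(b)]
We have $\sum_i\lambda_i\delta_i^2=\sum_{i\text{ odd}}2^{1-i}/i=\log3$. So
Theorem~\ref{thm-second} and Lemma~\ref{lem-planted} verify the hypotheses of
Theorem~\ref{thm-ssc}.

Let $\cS=\{X_1=X_2=0\}$ be the event that $\cP$ is simple. Given $\cS$, the
variable $Y$ has the law of $\CF$. Since $\lambda_1=\lambda_2=1$, $\delta_1=-1$ and
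$\delta_2=0$, we have $\P(\cS)\to e^{-2}$ and $\P^*(\cS)\to e^{-1}$. Hence
\[
\E[\CF]=\E[Y\mid\cS]=\frac{\P^*(\cS)}{\P(\cS)}\,\E Y\sim e\,\E Y\,.
\]
On the event $Z_1=Z_2=0$, which is independent of $W$, we have $W'=eW$. By the
joint convergence, $Y/\E Y$ conditioned on $\cS$ tends in distribution to $eW$.
Therefore $\CF/\E[\CF]\dto W$. Finally, $\delta_i=-1$ only for $i=1$, so $W>0$
almost surely, and it follows that $\P(\CF=0)\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-contig}]
The complement of a $2$-factor in a cubic graph is a perfect matching. So
$\cG(n,k,3)$ has density $\CF/\E[\CF]$ with respect to the uniform measure on
cubic graphs. In case~(b) this density converges in distribution to $W$, which is
almost surely positive and has mean $\E W=\E W'=1$. By Le Cam's first lemma
\cite[Lemma~6.4]{vdV}, these two properties of the limit imply contiguity. In
case~(a), the event $\CF=0$ holds w.h.p.\ in the random cubic graph and never holds
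in $\cG(n,k,3)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH}
K.~Adler and S.~Haber, \emph{The number of cycles in a random 2-factor of a random
regular graph}, preprint (2026), arXiv:2611.24574.

\bibitem{Bargmann}
V.~Bargmann, \emph{On a Hilbert space of analytic functions and an associated
integral transform, Part I}, Comm. Pure Appl. Math. \textbf{14} (1961), 187--214.

\bibitem{Bollobas}
B.~Bollob\'as, \emph{A probabilistic proof of an asymptotic formula for the number
of labelled regular graphs}, European J. Combin. \textbf{1} (1980), 311--316.

\bibitem{BMV}
P.~Borwein, M.~J. Mossinghoff and J.~D. Vaaler, \emph{Generalizations of
Gon\c{c}alves' inequality}, Proc. Amer. Math. Soc. \textbf{135} (2007), 253--261;
arXiv:math/0501163.

\bibitem{FJMRW}
A.~Frieze, M.~Jerrum, M.~Molloy, R.~Robinson and N.~Wormald, \emph{Generating and
counting Hamilton cycles in random regular graphs}, J. Algorithms \textbf{21}
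(1996), 176--198.

\bibitem{Janson}
S.~Janson, \emph{Random regular graphs: asymptotic distributions and contiguity},
Combin. Probab. Comput. \textbf{4} (1995), 369--405.

\bibitem{JLR}
S.~Janson, T.~{\L}uczak and A.~Ruci\'nski, \emph{Random Graphs}, Wiley, New York,
2000.

\bibitem{KLW}
J.~Kahn, E.~Lubetzky and N.~Wormald, \emph{Cycle factors and renewal theory},
Comm. Pure Appl. Math. \textbf{70} (2017), 289--339; arXiv:1401.2707.

\bibitem{Landau}
E.~Landau, \emph{Sur quelques th\'eor\`emes de M.~Petrovitch relatifs aux z\'eros
des fonctions analytiques}, Bull. Soc. Math. France \textbf{33} (1905), 251--261.

\bibitem{Mignotte}
M.~Mignotte, \emph{An inequality about factors of polynomials}, Math. Comp.
\textbf{28} (1974), 1153--1157.

\bibitem{Rob}
H.~D. Robalewska, \emph{2-factors in random regular graphs}, J. Graph Theory
\textbf{23} (1996), 215--224.

\bibitem{RW}
R.~W. Robinson and N.~C. Wormald, \emph{Almost all cubic graphs are Hamiltonian},
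Random Structures Algorithms \textbf{3} (1992), 117--125.

\bibitem{vdV}
A.~W. van der Vaart, \emph{Asymptotic Statistics}, Cambridge University Press,
1998.

\bibitem{Wormald}
N.~C. Wormald, \emph{Models of random regular graphs}, Surveys in Combinatorics
1999, London Math. Soc. Lecture Note Ser. 267, Cambridge University Press, 1999,
239--298.

\end{thebibliography}

\end{document}
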